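\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Difference operators with finite heat kernel expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

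\begin{abstract}
Gr\"unbaum and Iliev showed that certain Darboux transforms of the second
difference operator on the integers have a heat kernel which is a finite sum
of Bessel functions with coefficients polynomial in time. We find all
second-order operators with this property, together with the exact degree of
the coefficients. The class is much larger than the Darboux family: any finite
Bessel sum with value one at $t=0$ occurs as a diagonal entry.

For operators of arbitrary order, we prove that the heat kernel is a sum of
generalized Bessel functions, with bounded degree and with indices close to
that of the free kernel, exactly when the operator is defined by one-point
conditions. If the extreme shifts are $\La^p$ and $\La^{-q}$ with $p,q\geq2$
coprime, finiteness of the sum is the only hypothesis needed.
\end{abstract}

\maketitle

\section{Finite heat kernel expansions}

The small time expansion of a heat kernel is usually only asymptotic, and the
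operators for which it terminates are closely tied to soliton theory. For
Schr\"odinger operators on the real line, termination characterizes the
rational solutions of the KdV hierarchy vanishing at infinity \cite{I1}. An
analogous result for differential operators of higher order is in \cite{I3}.

On the integers, let $\La\phi_n=\phi_{n+1}$ and let $L$ be a finite-band
difference operator, viewed as a matrix $L(n,m)$. Its heat kernel is the
formal power series
\begin{equation}\label{1.1}
u(n,m,t)=\sum_{k\geq0}L^k(n,m)\frac{t^k}{k!},
\end{equation}
which solves $u_t=Lu$, $u(n,m,0)=\delta_{nm}$. For $L_0=\La+\La^{-1}$ it is
the Bessel function $I_{n-m}(2t)$. We omit the customary term $-2\,\Id$, which
only multiplies $u$ by $e^{-2t}$.

Let $L_{R,S}$ be an operator obtained from $L_0$ by $R$ Darboux steps at the
end $2$ of the spectrum and $S$ steps at the end $-2$, see \cite{HI2}.
F.~A.~Gr\"unbaum and P.~Iliev \cite[Theorem 5.1]{GI} proved that its heat
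kernel has the form
\begin{equation}\label{1.2}
u(n,m,t)=\sum_{\text{finitely many }j}\beta_j(n,m,t)I_j(2t),
\end{equation}
with polynomials $\beta_j$ in $t$ of degree at most $2\max(R,S)-1$. L.~Haine
\cite{H} treated the Toda solitons by means of $q$-Bessel functions. Iliev
\cite{I2} then showed that, among the operators $\La+b_n\Id+a_n\La^{-1}$, the
$L_{R,S}$ are the only ones for which
\begin{equation}\label{1.3}
u(n,m,t)=(1+p_1)I_{n-m}(2t)+p_2I_{n-m-1}(2t),
\end{equation}
where $p_1,p_2$ are polynomials in $t$, depending on $n,m$ and vanishing at
$t=0$. These results do not say which operators satisfy \eqref{1.2} itself,
and they do not cover the operators of higher order in the rank one bispectral
rings of \cite{HI1}. We take up both questions.

Theorem \ref{th6.1} determines {\em all} second-order operators satisfying
\eqref{1.2}, in terms of their two Weyl functions, and gives the least
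possible degree of the $\beta_j$. For $L_{R,S}$ this degree is $\max(R,S)$. In
general there is no constraint on $u(0,0,t)$ beyond \eqref{1.2} and its value
at $t=0$.

In higher order, $x+x^{-1}$ is replaced by a Laurent polynomial $f$ with
extreme powers $x^p$ and $x^{-q}$, and $I_k(2t)$ by the coefficients of
$e^{tf(x)}$. Theorem \ref{th5.1} says that, for every such $f$, an expansion
of bounded degree whose indices stay near that of the free kernel exists if
and only if $L$ comes from one-point conditions in the sense of G.~Wilson
\cite{W}. It also gives the exact degree. Theorem \ref{th5.2} removes the
restriction on the indices and on the degree. It applies to every $f$ when
$p,q\geq2$ are coprime, and to generic $f$ when $p,q\geq2$ and
$(p,q)\neq(2,2),(4,4)$. For $\min(p,q)=1$ the restriction on the indices
cannot be removed.

The simplest operator that satisfies \eqref{1.2} but not \eqref{1.3} is that of
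the skew random walk \cite{HS}; see \cite{dI} for the spectral theory of walks
with a defect. Let $L$ agree with $L_0$ except at $n=0$, where it equals
$(1+\epsilon)\La+(1-\epsilon)\La^{-1}$ with $0<\epsilon<1$. Then
\begin{equation}\label{1.4}
u(n,m,t)=I_{n-m}(2t)+\epsilon\,\mathrm{sgn}(m)\,I_{|n|+|m|}(2t),
\end{equation}
as one checks from $\pd_tI_k(2t)=I_{k-1}(2t)+I_{k+1}(2t)$. The second term is
a reflected wave. Theorem \ref{th5.2} says that such waves are incompatible
with finiteness for most operators of higher order.

In Section 2 we encode the heat kernel in a projection. In Section 3 we
express finiteness through partial traces of rational functions, using
Hermite's reduction of poles. The vanishing of residues at cusps, which appears
in \cite{GI}, plays a central part. Section 4 contains two algebraic facts
about idempotents. We obtain the results for arbitrary order in Section 5. The
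classification in order two is in Section 6, which ends with a worked example.

\section{Solutions and bisolutions of a difference operator}

An operator $L=\sum_{j=-q}^pa_j(n)\La^j$ with complex coefficients has
{\em type $(p,q)$} if $p,q\geq1$ and $a_p(n)a_{-q}(n)\neq0$ for all $n$. Fix
such an $L$ and put $N=p+q$.

Let $\K$ be the algebraically closed field of Puiseux series in $\la^{-1}$,
with the valuation $\nu$ normalized by $\nu(\la)=-1$. Let $\cS$ be the space of
columns $\phi$ over $\K$ with $L\phi=\la\phi$, and $\cS^*$ the space of rows
with $\phi^*L=\la\phi^*$. Any $N$ consecutive entries can be prescribed, and
the others are $\C[\la]$-linear combinations of them. Put
\begin{align*}
\cS_\pm&=\{\phi\in\cS:\ \nu(\phi_n)\to\infty\text{ as }n\to\pm\infty\},\\
\cS^*_\pm&=\{\phi^*\in\cS^*:\ \nu(\phi^*_m)\to\infty\text{ as }m\to\mp\infty\}.
\end{align*}
A {\em bisolution} is a matrix $X$ with $LX=XL=\la X$, i.e. an element of
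$\cS\otimes\cS^*$. A {\em block} is a submatrix formed by $N$ consecutive rows
and $N$ consecutive columns. One block of a bisolution can be prescribed, and
it generates all entries over $\C[\la]$.

The operator $\la-L$ has three natural two-sided inverses. One is
$G=\sum_{k\geq0}L^k\la^{-k-1}$. The others are formal series $G_+$ in ascending
powers of $\La$, starting with $\La^q$, and $G_-$ in descending powers,
starting with $\La^{-p}$. The entries of $G_\pm$ are polynomials in $\la$. We
obtain two bisolutions
\begin{equation}\label{2.1}
\Pi=G-G_+,\qquad D=G_--G_+ .
\end{equation}
Write $[X]$ for the block of $X$ with rows $p,\dots,p+N-1$ and columns
$0,\dots,N-1$. We have $D(n,m)=0$ for $-q<n-m<p$, and $D(m+p,m)=-1/a_p(m)$.
Thus $[D]$ is triangular and invertible over $\C[\la]$.

Identify $\cS$ with $\K^N$ by means of the same rows, and regard a bisolution
$X$ as the endomorphism $[X][D]^{-1}$ of $\cS$. Its image is the column space
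of $X$, and $D$ is the identity. Products of bisolutions are always understood
in this sense.

\begin{Proposition}\label{pr2.1}
{\rm(a)} We have $\cS=\cS_+\oplus\cS_-$ with $\dim\cS_+=q$, and $\Pi$ is the
projection onto $\cS_+$ along $\cS_-$. Neither summand contains a nonzero
solution with entries in $\C(\la)$.

{\rm(b)} If $X=\Pi X\Pi$, then $\nu(X(n,m))\geq(n-m)/q-C$. If
$X=(1-\Pi)X(1-\Pi)$, then $\nu(X(n,m))\geq(m-n)/p-C$. Here $C$ is independent
of $n,m$.

{\rm(c)} If $\nu(X(n,m))$ is bounded below on each of the diagonals $n-m=k$,
$k\geq k_0$, then $X$ commutes with $\Pi$.
\end{Proposition}

The proof rests on an exact growth rate. Put
$\mu(\phi,n)=\min_{n\leq k<n+N}\nu(\phi_k)$.

\begin{Lemma}\label{le2.2}
For nonzero $\phi$ and all $n\in\Z$,
\[
\mu(\phi,n+q)=\mu(\phi,n)+1\ \text{ on }\cS_+,\qquad
\mu(\phi,n+p)=\mu(\phi,n)-1\ \text{ on }\cS_-.
\]
The same holds on $\cS^*_+$ and $\cS^*_-$ with $+1$ and $-1$ exchanged. A
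nonzero element of $\cS_+$ or $\cS^*_+$ cannot vanish at $q$ consecutive
points, and one of $\cS_-$ or $\cS^*_-$ cannot vanish at $p$ consecutive
points.
\end{Lemma}

\begin{proof}
By reflection and transposition it suffices to treat $\cS_+$. Let
$\mu(n)=\min_{k\geq n}\nu(\phi_k)$. The equations
$\la\phi_k=\sum_ja_j(k)\phi_{k+j}$ for $k\geq n$ give $\mu(n)-1\geq\mu(n-q)$.
Now let $k-q$ be the last index at which the minimum $\mu(n-q)$ is attained.
In the $k$th equation the term $a_{-q}(k)\phi_{k-q}$ has smaller valuation than
the other terms on the right, so $\nu(\phi_k)-1=\mu(n-q)$. Since $k\geq n$, we
get $\mu(n)=\mu(n-q)+1$. In particular, the minimum $\mu(n)$ is attained in
$[n,n+q)$ and equals $\mu(\phi,n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr2.1}]
Since $L^k(n,m)=0$ unless $-kq\leq m-n\leq kp$, we have
$\nu(G(n,m))\to\infty$ as $|n-m|\to\infty$. Moreover $\Pi=G$ for $n\geq m$ and
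$D-\Pi=-G$ for $n\leq m$. Hence $\Pi\in\cS_+\otimes\cS^*_+$ and
$D-\Pi\in\cS_-\otimes\cS^*_-$. By Lemma \ref{le2.2} their ranks are at most $q$
and $p$, and their sum has rank $N$. This gives the decomposition of $\cS$, and
also $\cS^*=\cS^*_+\oplus\cS^*_-$. A rational solution can be scaled to have
polynomial entries. Nonzero polynomials have $\nu\leq0$, so such a solution
lies in $\cS_\pm$ only if it is zero.

Part (b) follows from Lemma \ref{le2.2}, because in the two cases $X$ lies in
$\cS_+\otimes\cS_+^*$ and $\cS_-\otimes\cS_-^*$, respectively.

For (c), decompose $X$ into four components
$X_{\epsilon\epsilon'}\in\cS_\epsilon\otimes\cS^*_{\epsilon'}$. Translate a
block by $(pq,pq)$. By Lemma \ref{le2.2}, the least valuation on the block does
not change for $X_{++}$ and $X_{--}$. It changes by $N$ for $X_{+-}$ and by
$-N$ for $X_{-+}$, if these are nonzero. A nonzero mixed component would
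therefore make $\nu(X)$ unbounded below along one of the given diagonals.
\end{proof}

\section{Some properties of the generalized Bessel functions}

Let $f(x)=\sum_{j=-q}^pc_jx^j$ with $p,q\geq1$ and $c_pc_{-q}\neq0$, and put
$N=p+q$. We assume throughout that the exponents occurring in $f$ have greatest
common divisor one. Every constant coefficient operator with shifts in both
directions is $f(\La^r)$ for one such $f$ and one $r\geq1$. Define
\begin{equation}\label{3.1}
J_k(t)=\res_{x=0}x^ke^{tf(x)}\frac{dx}{x},
\end{equation}
so that $J_k(t)=I_k(2t)$ for $f=x+x^{-1}$. Let $\cB_d$ be the span of the
functions $t^iJ_j$ with $0\leq i\leq d$. Let $\cB_d(k,M)$ be the span of those
which also satisfy $|j-k|\leq M$.

The equation $f(x)=\la$ has $q$ {\em small} roots $x_1,\dots,x_q\in\K$, with
$\nu=1/q$, and $p$ {\em large} roots $x_{q+1},\dots,x_N$, with $\nu=-1/p$. They
generate a field $\F$ over $\C(\la)$, whose Galois group $\Gamma$ permutes them
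transitively. Let $\cO$ be the $\Gamma$-orbit of the set $A_0=\{1,\dots,q\}$.

For $i\neq j$ the ratio $x_i/x_j$ is not constant, since otherwise
$f(\zeta x)=f(x)$ for some $\zeta\neq1$. It therefore has a zero on the Riemann
surface of $\F$. This zero lies over $\la=\infty$, and all places over $\infty$
are conjugate to $\nu$. Consequently
\begin{equation}\label{3.2}
\text{for $i\neq j$, some $A\in\cO$ contains $i$ but not $j$.}
\end{equation}

For $h\in\C(x)$ put $\Tr h=\sum_{i\leq N}h(x_i)$ and
$\Tr_0h=\sum_{i\leq q}h(x_i)$. Residues are compatible with traces, so
\begin{equation}\label{3.3}
\langle h\rangle:=-\res_{x=0}e^{tf}h\,df
=\sum_{k\geq0}\frac{t^k}{k!}\,
\big(\text{coefficient of $\la^{-k-1}$ in }\Tr_0h\big).
\end{equation}
Let $\pd h=h'/f'$. Integration by parts gives
$\langle\pd h\rangle=-t\langle h\rangle$, and
$\langle-x^{k-1}/f'\rangle=J_k$. Hence $\cB_d=\langle\cR_d\rangle$, where
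\[
\cR_0=\frac1{f'}\,\C[x,x^{-1}],\qquad
\cR_d=\cR_0+\pd\cR_0+\dots+\pd^d\cR_0 .
\]
Our first task is to describe $\cR_d$ by local conditions. For $c\in\C^*$ let
$e_c=\ord_c(f-f(c))$. The letter $E$ always denotes a finite-dimensional
$\C$-subspace of $\C(x)$.

\begin{Proposition}\label{pr3.1}
{\rm(a)} A rational function $h$ belongs to $\cR_d$ if and only if, at every
$c\in\C^*$, the form $h\,df$ has a pole of order at most $de_c$ and
$\res_cf^kh\,df=0$ for all $k\geq0$. In particular, $\cR_d$ is a
$\C[f]$-module containing $\C[f]$.

{\rm(b)} For every $E$ there is an $M$ such that
$\langle\cR_d\cap x^kE\rangle\subset\cB_d(k,M)$ for all $k\in\Z$. For every $M$
there is an $E$ such that the opposite inclusion holds for all $k$.
\end{Proposition}

\begin{proof}
Take a local coordinate $z$ at $c$ with $f-f(c)=z^e$, $e=e_c$. The conditions
in (a) say that $h$ contains only powers $z^j$ with $j>-(d+1)e$, and none of
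$z^{-e},z^{-2e},\dots$. For $d=0$ they describe $\cR_0$. Since
$\pd z^j=(j/e)z^{j-e}$, they hold on $\cR_d$.

Conversely, suppose that $h$ satisfies them with $d\geq1$. For $-e<j<0$ the
function $\pd^dz^j$ is a nonzero multiple of $z^{j-de}$. Choose $h_1\in\cR_0$
with suitable polar parts at the zeros of $f'$. Then $h-\pd^dh_1$ satisfies the
conditions with $d-1$, and (a) follows by induction.

The function $f'$ has $N$ zeros in $\C^*$, counted with multiplicity. So for
any given $k$ we may take $h_1=x^kg/f'$ with $g$ a polynomial of degree less
than $N$. Also $\pd(x^kE)\subset x^kE'$ with $E'$ independent of $k$. These two
facts, together with $x^k\cR_0=\cR_0$, give (b).
\end{proof}

We now return to an operator $L$ of any type. A {\em rational bisolution} is a
matrix $P$ over $\C(x)$ with $LP=PL=f(x)P$. Each $P_i=P(x_i)$ is then a
bisolution.

\begin{Proposition}\label{pr3.2}
All $u(n,m,t)$ belong to $\cB_d$ if and only if $\Pi=\Tr_0P$ for a rational
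bisolution $P$ with entries in $\cR_d$. In this case
$u(n,m,t)=\langle P(n,m)\rangle$. It suffices that the entries in one block of
$u$ belong to $\cB_d$.
\end{Proposition}

\begin{proof}
By \eqref{1.1}, \eqref{2.1} and \eqref{3.3}, we have
$u(n,m,t)=\langle h\rangle$ exactly when $\Pi(n,m)-\Tr_0h$ is a polynomial in
$\la$. Adding an element of $\C[f]$ to $h$, we can make this polynomial zero.
Do this for the entries of one block, and let $P$ be the rational bisolution
with that block. Its entries lie in the $\C[f]$-module $\cR_d$. The bisolutions
$\Tr_0P$ and $\Pi$ agree on a block, hence everywhere. The converse is clear.
\end{proof}

In particular, if every entry of $u$ is a finite sum, the degrees can be taken
bounded. For $q>1$ the map $\Tr_0$ may have a null space, and we shall need the
following fact.

\begin{Lemma}\label{le3.3}
The map $\Tr_0$ is injective on $x^kE$ for all but finitely many $k\in\Z$.
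\end{Lemma}

\begin{proof}
Let $h_1,\dots,h_s$ be a basis of $E$. Regard the roots as analytic functions
on a small disc in the $\la$-plane, and fix their logarithms. The Wronskian of
the $qs$ functions $x_i^kh_a(x_i)$, $i\leq q$, is $(x_1\cdots x_q)^{sk}$ times
a polynomial in $k$ with coefficients in $\F$. It suffices to show that this
polynomial does not vanish at an irrational $k$.

If it did, there would be a nontrivial relation $\sum g_ix_i^k=0$ with
$g_i\in\F$. Take one with the fewest terms, divide by one of its terms
$g_jx_j^k$, and differentiate. By minimality, each $(g_i/g_j)(x_i/x_j)^k$ is
constant. Thus $k\,d\log(x_i/x_j)=d\log(g_j/g_i)$ for some $i\neq j$. Comparing
residues at a zero of $x_i/x_j$ shows that $k$ is rational, a contradiction.
\end{proof}

\section{Certain families of idempotents}

Let $P$ be a square matrix of size $rN$ over $\C(x)$. Put $P_i=P(x_i)$ and
$\Pi_A=\sum_{i\in A}P_i$. We call $P$ {\em split} if $P_iP_j=\delta_{ij}P_i$
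and $\sum_iP_i=1$. In this section we give two criteria for splitting. Both
exploit the Galois conjugates of a partial trace, as is done for the polynomial
moment problem in \cite{PM}. The scalar counterpart of the second is the
description of Boolean functions of degree one on $q$-element sets, see
\cite{FI}.

We assume that {\em $\Pi_{A_0}$ is an idempotent of rank $rq$ whose image and
null space contain no nonzero vector over $\C(\la)$}. Then every $\Pi_A$,
$A\in\cO$, is an idempotent of rank $rq$. A $\Gamma$-stable subspace of
$\F^{rN}$ has a basis over $\C(\la)$, so
\begin{equation}\label{4.1}
\bigcap_{A\in\cO}\operatorname{im}\Pi_A=\bigcap_{A\in\cO}\ker\Pi_A=0 .
\end{equation}

\begin{Proposition}\label{pr4.1}
If every $P_i$ commutes with $\Pi_{A_0}$, and $\Pi_{A_0}P_i=P_i$ for
$i\in A_0$, then $P$ is split.
\end{Proposition}

\begin{proof}
Applying $\Gamma$, we get the same statements for every $A\in\cO$. So the
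$\Pi_A$ commute with each other, and each of their nonzero joint eigenspaces
$U$ is invariant under the $P_i$. Let $Z(U)=\{i:P_i|_U\neq0\}$. On $U$ we have
$\Pi_A=1$ if $A$ meets $Z(U)$, and $\Pi_A=0$ otherwise. By \eqref{4.1}, $Z(U)$
is not empty.

Each index lies in a proportion $q/N$ of the sets in $\cO$. Hence the
proportion of sets meeting $Z(U)$ is at least $q/N$. By \eqref{3.2} it is
larger if $Z(U)$ has two or more elements. But the average of the ranks of the
$\Pi_A$ is $rq=(q/N)\sum_U\dim U$. Therefore each $Z(U)$ consists of a single
index $i$, and $P_i|_U=1$.
\end{proof}

\begin{Proposition}\label{pr4.2}
Let $r=1$, $p,q\geq2$ and $(p,q)\neq(2,2),(4,4)$. Suppose that $\Gamma$
contains the alternating group. Then either $P$ is split, or $p=q$ and $1/q-P$
is split.
\end{Proposition}

Under these hypotheses $N\geq5$, and $\cO$ consists of all $q$-element sets.
For $v\in\K^N$ put $\ell(v)=(v_1+\dots+v_N)/q$ and
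$\rho_i(v)=v_i^2-v_i\ell(v)$. Let $1_A$ be the indicator vector of $A$, and let
$\mathbf e_i$ be the standard basis.

\begin{Lemma}\label{le4.3}
The $\rho_i$ form a basis of the quadratic forms vanishing at all $1_A$,
$A\in\cO$. If $\sum_i\rho_i\zeta_i=0$ with linear forms $\zeta_i$, then all
$\zeta_i$ are zero.
\end{Lemma}

\begin{proof}
The form $\rho_i$ vanishes at every $1_A$. The only square it contains is
$v_i^2$, with coefficient $1-1/q\neq0$. For the first statement it is thus
enough to show that a form $\sum_{i<j}c_{ij}v_iv_j$ vanishing at all $1_A$ is
zero. Put $c_{ji}=c_{ij}$. For distinct $i,j,k,l$, take $q-2$ further indices
and adjoin one of $i,j$ and one of $k,l$. The alternating sum over the four
resulting sets gives $c_{ik}-c_{il}-c_{jk}+c_{jl}=0$. Hence
$c_{ij}=\gamma_i+\gamma_j$, where $2\gamma_i=c_{ij}+c_{ik}-c_{jk}$ does not
depend on $j,k$. Then $(q-1)\sum_{i\in A}\gamma_i=0$ for all $A$, so
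$\gamma=0$.

For the second statement, restrict first to $\ell=0$, where
$\sum v_i^2\zeta_i(v)=0$. Substitute
$v=\mathbf e_j-\mathbf e_k+s(\mathbf e_i-\mathbf e_l)$ with distinct indices.
The coefficient of $s^2$ gives $(\zeta_i+\zeta_l)(\mathbf e_j-\mathbf e_k)=0$.
At least three indices differ from $j$ and $k$, so
$\zeta_i(\mathbf e_j-\mathbf e_k)=0$ for $i\neq j,k$. Thus $\zeta_i=z_iv_i$ on
the hyperplane, with constants $z_i$, and $\sum z_iv_i^3=0$ there. Taking
$v=\mathbf e_i-\mathbf e_j$ and $v=2\mathbf e_1-\mathbf e_2-\mathbf e_3$ gives
$z=0$. So every $\zeta_i$ is a constant multiple of $\ell$, and the constants
vanish because the $\rho_i$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr4.2}]
Put $\sigma(v)=2\sum_iv_iP_i-\ell(v)$. Then $\sigma(1_A)=2\Pi_A-1$ has square
$1$. By Lemma \ref{le4.3} there are unique matrices $B_i$ over $\F$ with
\begin{equation}\label{4.2}
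\sigma(v)^2=\ell(v)^2+\sum_i\rho_i(v)B_i .
\end{equation}
They lie in the algebra generated by $1$ and the $\sigma(v)$, and $\Gamma$
permutes them as it permutes the roots. Since $\sigma(v)$ commutes with its
square, $\sum_i\rho_i(v)[\sigma(v),B_i]=0$. By Lemma \ref{le4.3}, the $B_i$
commute with all $\sigma(v)$, and hence with each other.

The $B_i$ have at most $N$ joint eigenvalues $b=(b_1,\dots,b_N)$. The absolute
Galois group of $\C(\la)$ permutes these, and acts on their supports
$\{i:b_i\neq0\}$ through $\Gamma$. Since $\binom Nk>N$ for $2\leq k\leq N-2$,
each support has $0$, $1$, $N-1$ or $N$ elements. Put
$\Phi_b=\ell^2+\sum_ib_i\rho_i$. On $\ell=0$ this is $\sum_ib_iv_i^2$.

{\em Case 1: some support has $1$ or $N-1$ elements.} Then there are $N$ joint
eigenvalues, and the joint eigenspaces are $N$ independent lines invariant
under $\sigma$. On each line $\Phi_b=\sigma^2$ is the square of a linear form.
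This rules out supports of size $N-1$, for which $\Phi_b$ has rank at least
$N-1$. On the line with support $\{i\}$, the form
$\ell^2-b_iv_i\ell+b_iv_i^2$ is a square only if $b_i=4$. So
$\sigma=\pm(2v_i-\ell)$ there, and by conjugation the sign is the same on all
lines. With the plus sign, $P_j=\delta_{ij}$ on the $i$th line, and $P$ is
split. With the minus sign, $P_j=1/q-\delta_{ij}$, and $1/q-P$ is split. In
that case $\Pi_A$ has rank $N-q$, so $p=q$.

{\em Case 2: $b=0$ is a joint eigenvalue.} On $U=\bigcap\ker B_i\neq0$ we have
$\sigma(v)\sigma(v')+\sigma(v')\sigma(v)=2\ell(v)\ell(v')$. The operators
$\sigma(v)$ with $\ell(v)=0$ thus generate a nilpotent algebra on $U$. Their
common null space in $U$ is nonzero and invariant under all $\sigma(v')$. On
this subspace all the idempotents $\Pi_A$ coincide, contradicting \eqref{4.1}.

{\em Case 3: every support has $N$ elements.} Take a composition series of
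$\K^N$ for the algebra generated by the $\sigma(v)$. On each factor the $B_i$
are scalars, so the factor is a module over the Clifford algebra of a form
$\Phi_b$. This form has rank at least $N-2\geq3$, and $\Phi_b(1_A)=1$. There is
therefore a vector $v$ orthogonal to $1_A$ with $\Phi_b(v)\neq0$. Then
$\sigma(v)$ is invertible on the factor and anticommutes with $\sigma(1_A)$.
It follows that $\sigma(1_A)$ has trace zero, so $p=q$.

Now $\Phi_b$ has rank at least $2p-2$. The Clifford algebra of a nondegenerate
subspace of dimension $2p-2$ is the matrix algebra of size $2^{p-1}$. So
$2^{p-1}$ divides the dimension of each factor, and hence divides $N=2p$. This
forces $p\in\{1,2,4\}$, which we have excluded.
\end{proof}

\section{Finite expansions for operators of arbitrary order}

Let $f$ be as in Section 3, let $r\geq1$, and let $L$ have type $(rp,rq)$, the
type of $f(\La^r)$. Section 2 is applied with this type. We say that $L$ has a
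{\em finite expansion} of degree at most $d$ if all $u(n,m,t)$ lie in $\cB_d$.
The expansion is {\em uniform} if there is an $M$ such that
\[
u(n,m,t)\in\cB_d\big(\lfloor(n-m)/r\rfloor,M\big)\quad\text{for all }n,m.
\]

A {\em one-point condition} at $c\in\C^*$ is a functional
$g\mapsto\sum_kg^{(k)}(c)\alpha_k$ on row vectors $g\in\C[x,x^{-1}]^r$, where
the sum is finite and the $\alpha_k$ are constant columns. We call $L$
{\em adelic with symbol $f$} if there are rows $\psi_n\in\C[x,x^{-1}]^r$ such
that
\begin{itemize}
\item[(A1)] $L\psi=f\psi$, and the $\psi_n$ generate $\C[x,x^{-1}]^r$ as a
$\C[x,x^{-1}]$-module;
\item[(A2)] $\psi_n$ contains only powers $x^j$ with $|j-n/r|\leq C$, where $C$
is independent of $n$;
\item[(A3)] the $\C$-span $V$ of the $\psi_n$ is the common null space of
finitely many one-point conditions.
\end{itemize}
The second part of (A1) is a normalization. For $r=1$ it says that the $\psi_n$
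have no common zero in $\C^*$. Condition (A2) says that $\psi$ arises from the
eigenfunctions of $f(\La^r)$ by applying a finite-band operator.

For $r=1$, one can start from a set of one-point conditions whose discrete
Wronskian has no integer zero. Take $\psi_n=Qx^n$, where $Q$ is the monic
forward difference operator of least order for which these conditions are
satisfied. Every $f$ with $fV\subset V$ then gives an adelic operator. This is
how the rank one bispectral rings of \cite{HI1} are built.

Let $\kappa_c$ be one more than the highest order of a derivative occurring in
the conditions at $c$, and let $\kappa_c=0$ if there are none. By Hermite
interpolation, $\kappa_c$ depends only on $V$. Put
\begin{equation}\label{5.1}
d(V)=\max_{c\in\C^*}\left\lceil\frac{\kappa_c}{e_c}\right\rceil .
\end{equation}

\begin{Theorem}\label{th5.1}
The operator $L$ has a uniform finite expansion if and only if it is adelic
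with symbol $f$. In that case the least degree of a uniform expansion is
$d(V)$.
\end{Theorem}

\begin{Theorem}\label{th5.2}
Let $L$ have type $(p,q)$ with $p,q\geq2$. Suppose that either
\begin{itemize}
\item[(a)] $p$ and $q$ are coprime, or
\item[(b)] $f$ has $N$ distinct critical values on $\C^*$ and
$(p,q)\neq(2,2),(4,4)$.
\end{itemize}
Then every $u(n,m,t)$ is a finite sum of functions $J_j(t)$ with polynomial
coefficients if and only if $L$ is adelic with symbol $f(x)$, or $p=q$ and $L$
is adelic with symbol $f(1/x)$.
\end{Theorem}

Both proofs use the next two lemmas.

\begin{Lemma}\label{le5.3}
Let $\psi$ satisfy {\rm(A1)}. Let $\psi^*_m\in\C(x)^r$ be columns such that
$\psi^*L=f\psi^*$ and $\Tr(\psi_n\psi^*_m)=D(n,m)$. Then {\rm(A3)} holds if and
only if all $\psi_n\psi_m^*$ lie in $\cR_d$ for some $d$. The least such $d$ is
$d(V)$.
\end{Lemma}

\begin{proof}
Let $V^*$ be the $\C$-span of the $\psi^*_m$. Both $V$ and $V^*$ are
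$\C[f]$-modules, generated by any $rN$ consecutive members. The matrix $[D]$ is
invertible over $\C[\la]$, and $\C(x)^r$ has dimension $rN$ over $\C(f)$. Hence
$g\in\C(x)^r$ lies in $V$ if and only if $\Tr(gh)\in\C[\la]$ for all
$h\in V^*$. Since $fV^*\subset V^*$, this is equivalent to
\begin{equation}\label{5.2}
\sum_{c:\,f(c)=\la_0}\res_cgh\,df=0\qquad
\text{for all }\la_0\in\C,\ h\in V^*.
\end{equation}
Let $\kappa'_c$ be the highest order of a pole at $c$ of the forms
$\psi^*_m\,df$. It is finite, and it is zero for all but finitely many $c$. By
(A1), it is also the highest order of a pole of the forms
$\psi_n\psi_m^*\,df$.

Suppose that all $\psi_n\psi^*_m$ lie in $\cR_d$. By Proposition \ref{pr3.1},
each term of \eqref{5.2} vanishes for $g\in V$. So $V$ is the common null space
of the one-point conditions $g\mapsto\res_cgh\,df$. These span a
finite-dimensional space. Thus (A3) holds, with $\kappa_c=\kappa'_c\leq de_c$.

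Conversely, assume (A3), and let $g\in V$ and $c\in\C^*$. By interpolation, $V$
contains an element that agrees with $g$ at $c$, and vanishes at the other
points of $f^{-1}(f(c))$, to any prescribed order. So each term of \eqref{5.2}
vanishes. By Proposition \ref{pr3.1}, all $\psi_n\psi^*_m$ lie in $\cR_d$ as
soon as $\kappa'_c\leq de_c$ for every $c$.
\end{proof}

\begin{Lemma}\label{le5.4}
Let $P$ be a split rational bisolution with entries in $\cR_d$ and with
$\Tr_0P=\Pi$. Then $L$ is adelic with symbol $f$.
\end{Lemma}

\begin{proof}
The $P_i$ are Galois conjugate, so each has rank $r$. Write
$P(n,m)=\psi_n\psi^*_m$ with rows $\psi_n$ and columns $\psi^*_m$ in $\C(x)^r$.
Then $L\psi=f\psi$, $\psi^*L=f\psi^*$ and $\Tr P=D$. The
$\C[x,x^{-1}]$-module generated by the $\psi_n$ is finitely generated of rank
$r$, hence free. After multiplying $\psi$ on the right by an element of
$GL_r(\C(x))$, and $\psi^*$ on the left by its inverse, we have (A1). Lemma
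\ref{le5.3} gives (A3).

The components of $\psi(x_1)$ span the image of $P_1$, so they lie in $\cS_+$.
Similarly, those of $\psi(x_N)$ lie in $\cS_-$. By Lemma \ref{le2.2},
$\ord_0\psi_n\geq n/r-C$ and $\deg\psi_n\leq n/r+C$, which is (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.1}]
Throughout, $k$ stands for $\lfloor(n-m)/r\rfloor$.

Suppose that $L$ is adelic. Since $V$ has finite codimension, any $rN$
consecutive $\psi_n$ form a basis of $\C(x)^r$ over $\C(f)$. The trace form is
nondegenerate. So there is a unique $\psi^*_m$ with
$\Tr(\psi_n\psi^*_m)=D(n,m)$ for these $n$, and then for all $n$ by the
recurrence. Uniqueness gives $\psi^*L=f\psi^*$. By Lemma \ref{le5.3}, the
rational bisolution $P(n,m)=\psi_n\psi^*_m$ has entries in $\cR_{d(V)}$.

The $P_i$ have rank at most $r$ and add up to the identity, so $P$ is split. By
(A2), the image of $P_i$ lies in $\cS_+$ for $i\leq q$ and in $\cS_-$ for
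$i>q$. Hence $\Tr_0P=\Pi$, and by Proposition \ref{pr3.2},
\begin{equation}\label{5.3}
u(n,m,t)=-\res_{x=0}e^{tf}\psi_n\psi^*_m\,df .
\end{equation}
Proposition \ref{pr2.1}(b), applied to $P_1$ and $P_N$, bounds the orders of
the poles of $x^{-k}P(n,m)$ at $0$ and $\infty$. Its other poles are bounded by
Proposition \ref{pr3.1}(a). Thus $P(n,m)\in x^kE$ for a fixed $E$, and
Proposition \ref{pr3.1}(b) gives a uniform expansion of degree at most $d(V)$.

Conversely, suppose that there is a uniform expansion of degree at most $d$. By
Proposition \ref{pr3.1}(b), $u(n,m,t)=\langle h(n,m)\rangle$ with
$h(n,m)\in\cR_d\cap x^kE$. For $n-m$ large, neither $\Tr_0h(n,m)$ nor
$\Pi(n,m)=G(n,m)$ has a polynomial part, so they are equal. The $(n,m)$ entries
of $Lh-fh$ and $hL-fh$ are then annihilated by $\Tr_0$, and they lie in $x^kE'$
for a fixed $E'$. By Lemma \ref{le3.3} they vanish on a half-plane
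$n-m\geq k_0$.

Every point $(n_0,m_0)$ of this half-plane is the corner of a quadrant
$n\geq n_0$, $m\leq m_0$. On this quadrant $h$ agrees with the rational
bisolution determined by the corner block. Any two quadrants have a block in
common. So $h$ agrees on the half-plane with a single rational bisolution $P$.
Its entries lie in $\cR_d$, and $\Tr_0P=\Pi$.

On the half-plane we have $\nu(P_i(n,m))\geq k\,\nu(x_i)-C$. By Proposition
\ref{pr2.1}(c), every $P_i$ commutes with $\Pi$. For $i\leq q$ the same
estimate shows that the columns of $P_i$ lie in $\cS_+$, so $\Pi P_i=P_i$. The
standing assumption of Section 4 holds by Proposition \ref{pr2.1}(a). Thus $P$
is split by Proposition \ref{pr4.1}, and $L$ is adelic by Lemma \ref{le5.4}.

Finally, by Lemma \ref{le3.3}, this $P$ agrees on a half-plane, hence
everywhere, with the bisolution built from any $V$ in the first part of the
proof. Lemma \ref{le5.3} gives $d\geq d(V)$.
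\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.2}]
Replacing $f(x)$ by $f(1/x)$ replaces $J_k$ by $J_{-k}$. So sufficiency follows
from Theorem \ref{th5.1}.

For necessity we first show that $\Gamma$ contains the alternating group. In
case (b), $\Gamma$ is transitive and generated by the transpositions attached
to the critical values, so it is the symmetric group.

In case (a), the monodromy at $\infty$ is the product of a $q$-cycle on $A_0$
and a $p$-cycle on its complement. By coprimality both cycles belong to
$\Gamma$. Consider a $\Gamma$-invariant partition of the roots. A part meeting
both $A_0$ and its complement is preserved by both cycles, so it contains all
the roots. If there is no such part, the common size of the parts divides $p$
and $q$. Hence $\Gamma$ is primitive. A primitive group of degree $N$
containing a cycle of length $l$, $1<l<N/2$, contains the alternating group
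(Marggraff's theorem \cite[Theorem 13.5]{Wi}, see also \cite{J}). We apply this
with $l=\min(p,q)$.

Now Proposition \ref{pr3.2} gives a rational bisolution $P$ with entries in
some $\cR_d$ and with $\Tr_0P=\Pi$. We apply Proposition \ref{pr4.2}. If $P$ is
split, Lemma \ref{le5.4} completes the proof. Otherwise $p=q$, the bisolution
$P'=D/q-P$ is split, and $\Pi=\sum_{i>q}P'(x_i)$. The $1/x_i$ with $i>q$ are
the small roots of $f(1/x)=\la$. By Proposition \ref{pr3.1}(a), the entries of
$P'(1/x)$ lie in the space $\cR_d$ attached to $f(1/x)$. So Lemma \ref{le5.4}
applies with this symbol.
\end{proof}

\begin{Corollary}\label{co5.5}
For $L_{R,S}$, the least possible bound on the degrees of the coefficients in
\eqref{1.2} is $\max(R,S)$.
\end{Corollary}

\begin{proof}
By \cite[Section 2]{GI}, $L_{R,S}$ has the eigenfunction $\psi_n=Qx^n$ with
eigenvalue $x+x^{-1}$. Here $Q$ is a forward difference operator of order $R+S$
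with nonvanishing extreme coefficients. Its null space is spanned by
polynomials in $n$ of degrees $1,3,\dots,2R-1$, and by $(-1)^n$ times
polynomials of degrees $1,3,\dots,2S-1$. No sequence $c^n$ lies in this space,
which gives (A1), and (A2) is clear.

Each of these sequences $\phi$ defines a one-point condition
$x^n\mapsto\phi_n$ at $1$ or $-1$, which vanishes on $V$. As $V$ has
codimension at most $R+S$, these conditions define it. So $\kappa_1=2R$,
$\kappa_{-1}=2S$ and $d(V)=\max(R,S)$. For $q=1$ the map $\Tr_0$ is injective,
so $P$ in Proposition \ref{pr3.2} is unique. By Lemma \ref{le5.3}, no
expansion, uniform or not, has smaller degree.
\end{proof}

\begin{Example}\label{ex5.6}
The conclusion of Theorem \ref{th5.2} fails for every $f$ with $q=1$, and by
reflection for every $f$ with $p=1$. Write $x=x_1$, and let $G$ belong to
$f(\La)$, for which $\Pi(n,m)=-x^{n-m-1}/f'$. In row $0$ of $f(\La)$, replace
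$c_j$ by $(1+\epsilon j)c_j$, where $\epsilon\neq0,1,-1/p$.

The series $H(m)=\sum_jjc_jG(j,m)$ equals $-x^{-m}$ plus the polynomial part in
$\la$ of $x^{-m}$. In particular $H(0)=0$, so the new operator has the
resolvent
\[
G_\epsilon(n,m)=G(n,m)+\epsilon\,G(n,0)H(m).
\]
Each $H(m)$ is a Laurent polynomial in $x$. So the entries of $G_\epsilon$ lie
in $\cR_0$, and the expansion is finite. For $m\geq1$, $H(m)$ has degree $mp$
in $x$. Hence the functions $G_\epsilon(m,m)$ do not lie in a
finite-dimensional space, and the operator is not adelic. For $f=x+x^{-1}$ we
recover \eqref{1.4}.
\end{Example}

\section{Finite expansions for second-order operators}

Up to conjugation by a diagonal matrix, an operator of type $(1,1)$ is
\begin{equation}\label{6.1}
L=\La+b_n\Id+a_n\La^{-1},\qquad a_n\neq0 .
\end{equation}
Take $f=x+x^{-1}$ and identify $x$ with the small root, so that
$\la=x+x^{-1}$ and $\Tr_0h=h$. Write $\bar h(x)=h(1/x)$. By Proposition
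\ref{pr3.1}, $h\in\cR_d$ if and only if the poles of $h$ in $\C^*$ are at
$\pm1$ and have order at most $2d+1$, and $h+\bar h$ is regular at $\pm1$.

Let $\psi\in\cS_+$ and $\chi\in\cS_-$ be normalized by $\psi_0=\chi_0=1$. The
{\em Weyl functions} $y_+=\psi_1$ and $y_-=\chi_1$ are the formal series
\begin{equation}\label{6.2}
y_+=\cfrac{a_1}{\la-b_1-\cfrac{a_2}{\la-b_2-\cdots}}\,,\qquad
y_-=\la-b_0-\cfrac{a_0}{\la-b_{-1}-\cfrac{a_{-1}}{\la-b_{-2}-\cdots}}\,.
\end{equation}
They determine $L$. A pair $y_+=\sum_{k\geq0}s^+_k\la^{-k-1}$,
$y_-=\la-b_0-\sum_{k\geq0}s^-_k\la^{-k-1}$ comes from an operator \eqref{6.1}
exactly when all Hankel determinants $\det(s^\pm_{i+j})_{0\leq i,j\leq k}$ are
nonzero \cite[Chapter XI]{Wa}. The usual formula for the Green function reads
\begin{equation}\label{6.3}
\Pi(n,m)=\frac{\psi_n\chi_m}{\pi_m\,\theta},\qquad
\theta=y_--y_+,\quad \pi_0=1,\quad\pi_m=a_m\pi_{m-1}.
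\end{equation}

\begin{Theorem}\label{th6.1}
The heat kernel of \eqref{6.1} has the form \eqref{1.2}, with coefficients
polynomial in $t$, if and only if the following conditions hold.
\begin{itemize}
\item[(i)] $y_\pm=F_\pm/Q_\pm$, where $F_\pm,Q_\pm$ are coprime Laurent
polynomials in $x$.
\item[(ii)] $W=F_-Q_+-F_+Q_-$ has no zeros in $\C^*$ other than $\pm1$.
\item[(iii)] At each $c=\pm1$ for which $w_c=\ord_cW$ is at least $2$,
\[
\eta_+-\bar\eta_+=O\big((x-c)^{w_c}\big),\qquad
\eta_++\bar\eta_+-\eta_--\bar\eta_-=O\big((x-c)^{2w_c}\big).
\]
Here $\eta_\pm=y_\pm$ if $y_+(c)$ is finite, and $\eta_\pm=1/y_\pm$ otherwise.
\end{itemize}
In that case each $w_c$ is zero or odd, and the least possible bound on the
degrees of the coefficients is $\lfloor\max(w_1,w_{-1})/2\rfloor$.
\end{Theorem}

\begin{proof}
By Proposition \ref{pr3.2} and \eqref{6.3}, there is an expansion of degree at
most $d$ if and only if $\cR_d$ contains the four functions
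\begin{equation}\label{6.4}
\frac1\theta,\qquad\frac{y_+}\theta,\qquad\frac{y_-}\theta,\qquad
\frac{y_+y_-}\theta .
\end{equation}
This forces (i). Given (i), they are the quotients by $W$ of $Q_+Q_-$,
$F_+Q_-$, $Q_+F_-$ and $F_+F_-$. These four products have no common zero in
$\C^*$. So at each $c\in\C^*$ the highest order of a pole in \eqref{6.4} is
$\ord_cW$. This accounts for (ii) and for the inequality $w_c\leq2d+1$.

It remains to decide when $h+\bar h$ is regular at $c=\pm1$ for all four
functions $h$. This is automatic if $w_c\leq1$, so let $w_c\geq2$. Then
$y_+(c)=y_-(c)$ on the Riemann sphere. Replacing $y_\pm$ by $1/y_\pm$ permutes
the functions \eqref{6.4} up to sign. We may therefore assume that
$\eta_\pm=y_\pm$ are regular at $c$, and then $\theta$ vanishes there to order
exactly $w_c$.

We have $y_-/\theta=y_+/\theta+1$ and $y_+y_-/\theta=y_+^2/\theta+y_+$. So it
suffices to consider $h=y_+^j/\theta$ for $j=0,1,2$, and
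\[
h+\bar h=\bar y_+^{\,j}\,\frac{\theta+\bar\theta}{\theta\bar\theta}
+\frac{y_+^j-\bar y_+^{\,j}}{\theta}.
\]
For $j=0$, regularity is the second condition in (iii). Given this, regularity
for $j=1$ is the first condition, and regularity for $j=2$ follows from it.
Finally, if $w_c$ were even, $\theta+\bar\theta$ would vanish to order exactly
$w_c<2w_c$.
\end{proof}

The conditions become linear once $u(0,0,t)$ is prescribed.

\begin{Corollary}\label{co6.2}
Let $g=x+O(x^2)$ belong to $\cR_d$, and let $Z$ be any set of zeros of $g$ in
$\C^*$. Let $y_+$ be a rational function vanishing at $0$ such that
\begin{itemize}
\item $y_+$ is regular on $\C^*\setminus Z$, and $y_-=y_++1/g$ is regular on
$Z$;
\item at each pole $c=\pm1$ of $g$, the function $y_+-\bar y_+$ vanishes at
least to the order of the pole.
\end{itemize}
If the Hankel determinants are nonzero, then \eqref{6.2} defines an operator
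with a finite expansion of degree at most $d$, and $u(0,0,t)=\langle g\rangle$.

Conversely, every operator \eqref{6.1} with a finite expansion arises in this
way after a shift of $n$, except possibly when $b_n\equiv2(-1)^n$ or
$b_n\equiv-2(-1)^n$.
\end{Corollary}

\begin{proof}
If $y_+$ and $y_-$ have no common pole in $\C^*$, the zeros of $W$ are the
poles of $g=1/\theta$, with the same multiplicities. Theorem \ref{th6.1} then
reduces to the stated conditions, with $Z$ the set of poles of $y_+$ in $\C^*$.

A common pole is a zero of $W$, so it is $c=\pm1$. If it occurs with the origin
moved to $n$, then the nonzero solution $\phi^c=(Q_+\psi)|_{x=c}$ of
$L\phi=2c\phi$ vanishes at $n$. Suppose that this happens for every $n$, with
one of the two values of $c$. Neither solution vanishes at two consecutive
points, so one vanishes at the even points and the other at the odd points. The
equations $L\phi^c=2c\phi^c$ then show that $b_n$ alternates between $2$ and
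$-2$.
\end{proof}

\begin{Corollary}\label{co6.3}
Let $U\in\cB_d$ and $U(0)=1$. There are uncountably many operators
\eqref{6.1}, not of the form $L_{R,S}$, which have a finite expansion of degree
at most $d$ with $u(0,0,t)=U(t)$.
\end{Corollary}

\begin{proof}
Choose $g\in\cR_d$ with $\langle g\rangle=U$. Subtracting a polynomial in
$\la$, we get $g=x+O(x^2)$. Let $\sigma$ be the Stieltjes transform of the
measure $(4-s^2)^{d+1/2}ds$ on $[-2,2]$. With $s=2\cos\alpha$, the Stieltjes
transform of $\pi^{-1}\sin(k\alpha)\,ds$ is $x^k$ for $k\geq1$. Hence $\sigma$
is a polynomial in $x$, and $\sigma-\bar\sigma$ is a multiple of
$(x-x^{-1})^{2d+1}$.

Apply Corollary \ref{co6.2} with $Z=\emptyset$ and $y_+=\epsilon\sigma$. Since
the measure is positive, each Hankel determinant is a polynomial in $\epsilon$
with nonzero leading coefficient. So only countably many $\epsilon$ are
excluded. The operators $L_{R,S}$ satisfy $y_-=\bar y_+$, and this holds for at
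most one $\epsilon$.
\end{proof}

\begin{Corollary}\label{co6.4}
Let $a_n>0$ and let $b_n$ be real. Then \eqref{1.2} holds if and only if the
$y_\pm$ are rational in $x$ and $W$ divides $x^2-1$ in $\C[x,x^{-1}]$. The
coefficients can then be taken independent of $t$.
\end{Corollary}

\begin{proof}
Sufficiency is Theorem \ref{th6.1}. Suppose that \eqref{1.2} holds. The
operator $L$ is diagonally conjugate to a real symmetric matrix, so the
$L^k(n,n)$ are the moments of a probability measure. The series $G(n,n)$ is
rational in $x$, so it converges for large $\la$. It is therefore the Stieltjes
transform of this measure, and $|G(n,n)|\leq1/|\operatorname{Im}\la|$ for
nonreal $x$ in the unit disc. Its poles at $\pm1$ thus have order at most $2$.
If $w_c>0$, one of $G(0,0)=1/\theta$ and $G(1,1)=y_+y_-/(a_1\theta)$ has a pole
of order $w_c$ at $c$. Since $w_c$ is then odd, $w_c=1$.
\end{proof}

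We finish by carrying out the construction in one case.

\begin{Example}\label{ex6.5}
In Corollary \ref{co6.2} take $g=x/(1-x^2)$ and $y_+=x+x^2/2$. Then
$y_-=x^{-1}+x^2/2$ and $W=\theta=x^{-1}-x$. The continued fractions \eqref{6.2}
give $b_0=0$, $a_0=a_1=1$ and
\[
b_n=-b_{-n}=\frac1{n(n+1)}\quad(n\geq1),\qquad
a_n=a_{1-n}=1-\frac1{n^2}\quad(n\geq2).
\]
For $n,k\geq1$ we have $\pi_n=(n+1)/(2n)$ and
\[
\psi_n=\frac{n+1}{2n}x^n+\frac12x^{n+1},\qquad
\frac{\chi_{-k}}{\pi_{-k}}=\frac{k+1}{2k}x^k-\frac12x^{k+1},
\]
\[
\chi_k=\psi_k-\frac1k\sum_{j=-k}^k(-1)^{k+j}jx^j .
\]
Since $\langle x^j/\theta\rangle=I_j(2t)$, the heat kernel is obtained from the
Laurent polynomial $\psi_n\chi_m/\pi_m$ by replacing $x^j$ with $I_j=I_j(2t)$.
Thus $u(0,0,t)=I_0$, exactly as for $L_0$, while
\begin{align*}
u(1,1,t)&=I_0+\tfrac12I_1+\tfrac12I_3+\tfrac14I_4,\\
u(n,-k,t)&=\frac{(n+1)(k+1)}{4nk}\,I_{n+k}+\frac{n-k}{4nk}\,I_{n+k+1}
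-\frac14\,I_{n+k+2}.
\end{align*}
The function $\psi_k\chi_k$ has degree $2k+2$, so the expansion is finite but
not uniform.
\end{Example}

For operators covered by neither Theorem \ref{th5.2} nor Theorem \ref{th6.1},
we have classified only the uniform expansions. The remaining ones are subject
to the criterion of Proposition \ref{pr3.2}, which we have not made explicit.
In particular, we do not know whether the types $(2,2)$ and $(4,4)$ are true
exceptions in Theorem \ref{th5.2}(b).

\end{document}
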